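# A short proof of the explicit Halász theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Granville and Soundararajan's explicit form of Halász's theorem on mean values of multiplicative functions. The proof applies Plancherel's theorem once, on the line $\operatorname{Re}s=1$. It uses no Perron formula, no mean value theorem for Dirichlet polynomials, no sieve and no integration over shifted lines. It also lowers the constant $\gamma+12/7=2.29\ldots$ in their bound to $2-\log 2=1.30\ldots$.

## 1. Introduction

Let $f$ be a multiplicative function with $|f(n)|\le 1$ for all $n$, and let $x\ge3$ and $T\ge1$. Put

$$
S(y)=\sum_{n\le y}f(n),\qquad
F(s)=\prod_{p\le x}\Big(1+\frac{f(p)}{p^s}+\frac{f(p^2)}{p^{2s}}+\cdots\Big),\qquad
L=\frac1{\log x}\max_{|t|\le 2T}|F(1+it)|.
$$

All implied constants are absolute. The main theorem of Granville and Soundararajan [GS, Theorem 1] states that

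$$
\frac{|S(x)|}{x}\le L\Big(\log\frac{e^\gamma}{L}+\frac{12}7\Big)+O\Big(\frac1T+\frac{\log\log x}{\log x}\Big). \tag{1}
$$

We prove the following.

**Theorem.** *For all $f$, $x$ and $T$ as above,*

$$
\frac{|S(x)|}{x}\le L\Big(\log\frac1{2L}+2\Big)+O\Big(\frac1T+\frac{\log\log x}{\log x}\Big). \tag{2}
$$

The hypotheses and the error term are those of (1). Since $2-\log2<\gamma+12/7$, the Theorem implies (1).

### Previous results

Bounds of this kind are due to Halász [H1, H2]. The sharp order of magnitude $L\log(1/L)$ comes from the refinements of Montgomery [M] and Tenenbaum [Te, Chapter III.4]. To my knowledge, (1) is the best explicit bound in this generality.

The proof of (1) in [GS] integrates over the lines $\operatorname{Re}s=1+\alpha$ and estimates the mean square of $F'(s)/s$ on each of them. It factors $F$ to control its logarithmic derivative, treats large $|t|$ by the Montgomery–Vaughan mean value theorem, and returns to the line $\operatorname{Re}s=1$ by the Poisson kernel.

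The simplest proof I know of the sharp order of magnitude is that of Granville, Harper and Soundararajan [GHS1]; see also [GHS2]. They write $S(x)$ as a triple convolution and split it into about $\log\log x$ ranges. They then use a truncated Perron formula and a mean value theorem for Dirichlet polynomials over primes, which rests on the Brun–Titchmarsh inequality. Their bound has an unspecified constant factor, so it does not give (1). It is stated with a weighted norm of $F$ in place of the maximum, a variant we do not consider.

### What is new

The new part is the proof of the main estimate (7) in Step 3, which replaces all the analysis just described. It rests on one observation. If the von Mangoldt factor in the convolution $f*(f\Lambda)$ is truncated, the coefficients are still bounded by $\log n$. Their normalized partial sums therefore vary slowly, so the frequencies $|t|>2T$ can be removed *pointwise, before any mean square is taken*. What remains is a Fourier multiplier of size at most $L\log x$, acting on a function whose $L^2$ norm is bounded by taking absolute values. The better constant in (2) is a by-product.

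The other ingredients are known, and are proved again below. Step 1 is classical. Step 2 is the first inequality of [GS, Lemma 2.1], with a shorter proof. Bounding a logarithmically weighted average of $|S|$ by Cauchy–Schwarz and Plancherel, and then integrating by parts, is the Halász–Montgomery plan as presented in [Te]. Using truncated sums over primes on the line $\operatorname{Re}s=1$ is an idea from [GHS1]. The smoothing is Jackson's classical device for approximating a Lipschitz function by one with bounded frequencies. Related Fourier arguments for non-explicit forms of Halász's inequality appear in Tao's notes [Ta].

### Results used

Besides Plancherel's theorem, the proof quotes two classical facts [MV, Theorems 6.9 and 2.7], both also used in [GS]. The first is the prime number theorem in the form

$$
\psi(y):=\sum_{d\le y}\Lambda(d)=y+O\Big(\frac{y}{\log^2 (2y)}\Big)\qquad(y\ge1). \tag{3}
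$$

It serves only to fix the constants in (2); see Section 3. The second is Mertens' formula $\prod_{p\le x}(1-1/p)^{-1}=e^\gamma\log x+O(1)$, which serves only to dismiss a trivial case.

## 2. Proof of the Theorem

By Mertens' formula, $L\le e^\gamma+O(1/\log x)$. For bounded $x$ the error term makes (2) trivial, so we may assume that $L\le2$. The main term of (2) is a concave function of $L$. It equals $1$ at $L=1/2$ and $4-4\log2>1$ at $L=2$. So (2) follows from $|S(x)|\le x$ when $1/2\le L\le 2$, and we assume from now on that $L\le1/2$.

Redefine $f(p^k)=0$ for all $p>x$ and $k\ge1$. This changes neither side of (2), and now

$$
F(1+it)=\sum_{m\ge1}\frac{f(m)}{m^{1+it}},
$$

the series converging absolutely. Write

$$
U=\log x,\qquad K=LU=\max_{|t|\le2T}|F(1+it)|,\qquad \sigma(v)=e^{-v}S(e^v).
$$

Then $|\sigma(v)|\le1$, and we must bound $|\sigma(U)|$.

### Step 1. The convolution identity

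For $y\ge1$,

$$
S(y)\log y=\sum_{dm\le y}\Lambda(d)f(d)f(m)+O(y). \tag{4}
$$

Indeed, $\sum_{n\le y}\log(y/n)\le y$ and $\log n=\sum_{d\mid n}\Lambda(d)$, so the left side equals $\sum_{dm\le y}\Lambda(d)f(dm)+O(y)$. If $d=p^k$, then $f(dm)=f(d)f(m)$ unless $p\mid m$. These exceptions change the sum by at most $2\sum_{p}\sum_{k\ge1}y(\log p)/p^{k+1}\ll y$.

### Step 2. Reduction to an average

Put $b_n=|S(n)|-|S(n-1)|$, so that $|b_n|\le1$ and $|S(y)|=\sum_{n\le y}b_n$. By (4),

$$
|S(x)|\log x\le\sum_{d\le x}\Lambda(d)\,|S(x/d)|+O(x)=\sum_{n\le x}b_n\,\psi(x/n)+O(x).
$$

Replace $\psi(x/n)$ by $x/n-1=x\int_n^x y^{-2}\,dy$. By (3), the terms with $x/2^{j}<n\le x/2^{j-1}$ contribute an error $O(x/j^2)$ for each $j\ge1$, so the total error is $O(x)$. The sum becomes $x\int_1^x|S(y)|y^{-2}\,dy$. Dividing by $x$ and putting $y=e^v$, we get

$$
U|\sigma(U)|\le\int_0^U|\sigma(v)|\,dv+O(1). \tag{5}
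$$

### Step 3. The main estimate

Let

$$
I(V)=\int_0^V v\,|\sigma(v)|\,dv. \tag{6}
$$

We claim that, for every $V\ge1$,

$$
I(V)\le KV+O\big(K+V+V^2/T\big). \tag{7}
$$

Fix $V\ge 1$. For real $v$ define

$$
\chi(v)=e^{-v}\sum_{d\le\min(e^v,\,e^V)}\Lambda(d)f(d),\qquad
g(v)=\sum_{m\ge1}\frac{f(m)}m\,\chi(v-\log m).
$$

Multiplying out gives

$$
g(v)=e^{-v}\sum_{n\le e^v}a_n,\qquad\text{where}\quad
a_n=\sum_{\substack{dm=n\\ d\le e^V}}\Lambda(d)f(d)f(m),\qquad |a_n|\le\log n .
$$

For $0\le v\le V$ the condition $d\le e^V$ is automatic, so (4) gives $v\sigma(v)=g(v)+O(1)$.

**The function $g$ varies slowly.** For $0\le v\le V$ and all real $h$,

$$
g(v+h)-g(v)\ll 1+V|h|. \tag{8}
$$

For $|h|>1$ this follows from the trivial bound $|g(w)|\le|w|$. For $|h|\le1$ there are $O(1+|h|e^v)$ integers $n$ between $e^v$ and $e^{v+h}$, and each has $|a_n|\le v+1$. Hence

$$
e^hg(v+h)-g(v)\ll(v+1)(e^{-v}+|h|)\ll1+V|h|.
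$$

Since also $(e^h-1)g(v+h)\ll V|h|$, this proves (8).

**Removing the high frequencies.** Write $\hat g(t)=\int_{\mathbb R} g(v)e^{-itv}\,dv$. Fix once and for all a Schwartz function $\varphi$ whose Fourier transform is supported in $[-2,2]$ and satisfies $|\hat\varphi|\le\hat\varphi(0)=1$. (Take the inverse transform of a smooth bump.) Put

$$
G(v)=\int_{\mathbb R}g(v-h/T)\,\varphi(h)\,dh .
$$

We have $\int\varphi=1$ and $\int(1+|h|)|\varphi(h)|\,dh\ll1$. So (8) gives $G(v)=g(v)+O(1+V/T)$ for $0\le v\le V$, and therefore

$$
v\sigma(v)=G(v)+O(1+V/T)\qquad(0\le v\le V). \tag{9}
$$

**Plancherel.** The function $\chi$ vanishes for $v<0$. By (3), we have $|\chi(v)|\le1+O((1+v)^{-2})$ for $0\le v\le V$, and $\chi(v)\ll e^{V-v}$ for $v>V$. Thus $\chi\in L^1\cap L^2$ and

$$
\|\chi\|_2^2\le V+O(1).
$$

Since $\sum_m|f(m)|/m<\infty$, the functions $g$ and $G$ also lie in $L^1\cap L^2$, and their definitions give

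$$
\hat G(t)=\hat\varphi(t/T)\,F(1+it)\,\hat\chi(t).
$$

The factor $\hat\varphi(t/T)F(1+it)$ has modulus at most $K$ for every real $t$. By Plancherel's theorem, $\|G\|_2\le K\|\chi\|_2$. By Cauchy–Schwarz,

$$
\int_0^V|G(v)|\,dv\le K\sqrt V\,\|\chi\|_2\le KV+O(K).
$$

Together with (9), this proves (7).

### Step 4. Integration by parts

Let $W=\max(1,2K)$. Since $L\le1/2$ and $U>1$, we have $W\le U$. For $V\le W$ we use the trivial bound $I(V)\le V^2/2$. For $V\ge W$, (7) gives $I(V)\le KV+O(V+V^2/T)$. Integrating by parts and using (6),

$$
\begin{aligned}
\int_0^U|\sigma(v)|\,dv
&=\frac{I(U)}U+\int_0^U\frac{I(V)}{V^2}\,dV\\
&\le K+\frac W2+K\log\frac UW+O\Big(\log U+\frac UT\Big)\\
&\le K\Big(2+\log\frac U{2K}\Big)+O\Big(\log U+\frac UT\Big).
\end{aligned}
$$

Insert this in (5) and divide by $U$. Since $K/U=L$, we obtain (2). $\blacksquare$

## 3. The role of the prime number theorem

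If an unspecified constant factor is acceptable, as in [GHS1], the same proof works without the prime number theorem. Selberg's elementary formula [HW, Theorem 430] states that

$$
\sum_{n\le y}\big(\Lambda(n)\log n+(\Lambda*\Lambda)(n)\big)=2y\log y+O(y).
$$

Put $\Lambda^+(1)=0$ and $\Lambda^+(n)=\Lambda(n)+(\Lambda*\Lambda)(n)/\log n$ for $n\ge2$. Then $\Lambda\le\Lambda^+$, and partial summation gives

$$
\sum_{n\le y}\Lambda^+(n)=2y+O\big(y/\log (2y)\big).
$$

In Step 2, majorize $\Lambda$ by $\Lambda^+$. The $j$th dyadic range now contributes an error $O(x/j)$, and there are $O(U)$ ranges. So (5) becomes

$$
U|\sigma(U)|\le2\int_0^U|\sigma(v)|\,dv+O(\log U).
$$

In Step 3, the bound $\psi(y)\ll y$ gives $\|\chi\|_2^2\ll V$, and hence $I(V)\ll KV+V+V^2/T$. Step 4 then gives

$$
\frac{|S(x)|}x\ll L\log\Big(2+\frac1L\Big)+\frac1T+\frac{\log\log x}{\log x}
$$

for $L\le 1/2$, and for $L>1/2$ this bound is trivial.
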